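# THE AUTOMORPHISM GROUPS OF $p$-ADIC PERIOD DOMAINS

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$. Let $J$ be an adjoint semisimple group over $\mathbb Q_p$, let $\mu$ be a cocharacter of $J_C$ and let $X$ be the corresponding flag variety. The points of the Berkovich space $X^{an}$ that are semistable for every $\mathbb Q_p$-split torus of $J$ form an open subspace $Y$. These spaces are the period domains, or weakly admissible loci, that Rapoport and Zink [RZ] attach to basic isocrystals. In this paper a *period domain* is always such a space. We determine all analytic automorphisms of all period domains.

The best known example is Drinfeld's space $\Omega^{n-1}_E$, the complement in $\mathbb P^{n-1}$ of the hyperplanes defined over a finite extension $E\subset C$ of $\mathbb Q_p$. Berkovich [Be.2] proved that its automorphism group is $PGL_n(E)$. Alon [Al] corrected a point in the proof and treated products of Drinfeld spaces. Rémy, Thuillier and Werner proved the analogue over a finite field, which had been asked for in [DOR], p. 338. They also proposed to determine the automorphism groups of other period domains ([RTW], remark 2.3). Over $p$-adic fields we know of no earlier answer beyond products of Drinfeld spaces and the case $Y=X$. Berkovich's method finds the Bruhat–Tits building inside $\Omega_E^{n-1}$ by means of holomorphic functions, and most period domains have only constant ones.

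Every period domain has a decomposition
$$Y\cong\Omega\times Y^\flat\times X_0 .$$
Here $\Omega$ is a product of Drinfeld spaces, $X_0$ is a flag variety and $Y^\flat$ is a *reduced* period domain. This means essentially that its complement has codimension at least two and involves every factor of the ambient flag variety. We show that the three factors are unique up to isomorphism and that
$$\operatorname{Aut}(Y)\cong\big(\operatorname{Map}(\Omega,\operatorname{Aut}X_0)\rtimes\operatorname{Aut}(\Omega)\big)\times\operatorname{Aut}(Y^\flat),$$
where Map denotes analytic maps (theorem 4.5).

The main result concerns the last factor. *Every analytic isomorphism between two reduced period domains comes from a unique $\mathbb Q_p$-isomorphism between their groups* (theorem 4.2). No equivariance is assumed. Thus a reduced period domain, as an abstract analytic space over $C$, determines $J$, and its automorphism group contains $J(\mathbb Q_p)$ with finite index. Moreover, each of its étale endomorphisms is an automorphism (theorem 4.4).

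The proof has two steps. First we reduce modulo $p$ with respect to a vertex of a building, and deduce that vector fields and étale maps extend from $Y$ to $X$. Then we consider the maximal subvarieties of the complement of $Y$. They form a compact $p$-adic manifold, and we show that the vector fields on $X$ tangent to this manifold are exactly the elements of the $\mathbb Q_p$-Lie algebra of $J$.

The first step builds on earlier ideas. Reductions of semistable loci with respect to points of the building come from van der Put and Voskuil [PV] and Voskuil [V], §3. For split groups, [PV] already uses the codimension of the complement to study meromorphic functions on compact quotients. Orlik [Or] found the cases of codimension one over finite fields, and proposition 1.6 is the $p$-adic form of his result. Continuing a local map by means of vector fields is a classical device in the geometry of homogeneous spaces.

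We do not treat non-basic isocrystals, admissible loci, or base fields of positive characteristic.

## §1. Unstable Schubert varieties

**1.1.** In this section we describe the complement of a period domain. We find its components of codimension one, and we show that the complement links the factors of $X$ to each other. Our references for the group theory are [BT], [Bo] and [Ti].

**1.2. Roots.** Choose a maximal split torus $S\subset J$, a maximal torus $T\supset S$ and a minimal parabolic subgroup $P_0\supset T$, all over $\mathbb Q_p$. Choose a Borel subgroup $B$ of $J_C$ between $T_C$ and $P_{0,C}$. Let $\Delta$ be the set of simple roots and $\omega_\alpha$, $\alpha\in\Delta$, the fundamental coweights. Let $W$ be the Weyl group and $w_0$ its longest element. We write $(\ ,\ )$ for the Killing form on cocharacters.

Let $\Delta_0\subset\Delta$ consist of the roots that vanish on $S$. Let $I$ be the set of orbits of the $*$-action of the Galois group on $\Delta-\Delta_0$. Then $I$ is the set of simple relative roots, and the relative fundamental coweights are
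$$\xi_a=\sum_{\alpha\in a}\omega_\alpha,\qquad a\in I .$$
We define $a^*\in I$ by $-w_0\xi_a=\xi_{a^*}$.

If $J$ is $\mathbb Q_p$-simple, then $J=\operatorname{Res}_{E/\mathbb Q_p}H$ with $H$ absolutely simple. The simple factors $J_\tau$ of $J_C$ then correspond to the embeddings $\tau:E\to C$, every $a\in I$ meets every factor, and the relative Dynkin diagram is connected.

We use two standard facts. The second can be read from the tables in [Bo].

a) Dominant vectors $v,v'$ satisfy $(v,wv')\le (v,v')$ for all $w\in W$. Also $(v,v')\ge0$, with strict inequality if both are non-zero on some common simple factor.

b) The diagonal entries of the inverse of an irreducible Cartan matrix are $\ge1$, except at the end nodes of $A_{n-1}$, where they equal $(n-1)/n$. For $n\ge3$ the entry that joins these two ends is $1/n$.

**1.3. The period domain.** We take $\mu$ dominant. Then $X=J_C/P$, where the roots of $P$ are those that are $\ge 0$ on $\mu$. Let $X_w$ be the closure of the cell $BwP/P$. We call $w\in W$ *unstable* if $(w\mu,\xi_a)>0$ for some $a\in I$.

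Let $Z_0$ be the union of the cells with $w$ unstable. If $X_w\subset X_{w'}$, then $(w\mu,\xi)\ge(w'\mu,\xi)$ for all dominant $\xi$. Hence $Z_0$ is closed. It is stable under $P_0$, because the reflections in $\Delta_0$ fix all $\xi_a$. We put
$$Z=\bigcup_{g\in J(\mathbb Q_p)}gZ_0^{an},\qquad Y=Y(J,\mu)=X^{an}-Z .$$
The set $Z$ is closed, since $J(\mathbb Q_p)/P_0(\mathbb Q_p)$ is compact.

This is the Hilbert–Mumford condition for the cocharacters defined over $\mathbb Q_p$. By [To] and [DOR], theorem 9.7.3, every non-empty weakly admissible locus for a basic element $b$ is of this form over $C$, with $J$ the adjoint group of $J_b$. Only the definition above is used in the proofs. Clearly $Y$ is the product of the period domains of the $\mathbb Q_p$-simple factors of $J$.

**1.4. Automorphisms of the flag variety.** Let $\Sigma$ index the simple factors $J_\tau$ of $J_C$ on which $\mu$ is non-zero. Then $\mu=\sum_{\tau\in\Sigma}\mu_\tau$ and $X=\prod_{\tau\in\Sigma}X_\tau$. Every Schubert variety $D$ is a product $\prod D_\tau$.

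The group $\operatorname{Aut}(X)$ is linear algebraic. Let $A$ be its identity component. We identify the Lie algebra $\mathfrak a$ of $A$ with $H^0(X,T_X)$, so that $\mathfrak a=\bigoplus\mathfrak a_\tau$. Put $\mathfrak j_\tau=\operatorname{Lie}J_\tau$. By [De] one has $\mathfrak a_\tau=\mathfrak j_\tau$, except in the following *exceptional* cases.

| $\mathfrak j_\tau$ | $X_\tau$ | $\mathfrak a_\tau$ |
|---|---|---|
| $\mathfrak{sp}_{2n}$, $n\ge3$ | $\mathbb P^{2n-1}$ | $\mathfrak{sl}_{2n}$ |
| $\mathfrak{so}_{2n+1}$, $n\ge2$ | maximal isotropic subspaces | $\mathfrak{so}_{2n+2}$ |
| $\mathfrak g_2$ | quadric of dimension 5 | $\mathfrak{so}_7$ |

In these cases $\mathfrak a_\tau$ is simple and $\mathfrak a_\tau/\mathfrak j_\tau$ is an irreducible $\mathfrak j_\tau$-module.

Let $\mathcal D$ be the set of irreducible closed subvarieties $D\subset X$ that are maximal with the property $D^{an}\subset Z$.

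**1.5. Lemma.**

i) *If $X_w\subset gX_{w'}$ for some $g\in A(C)$, then $X_w\subset X_{w'}$.*

ii) *The set $\mathcal D$ consists of the $J(\mathbb Q_p)$-translates of the irreducible components of $Z_0$.*

*Proof.* Let $B_A$ be a Borel subgroup of $A$ that contains the image of $B$. For each of these two groups, the number of orbits in $X$ is the Euler characteristic of $X$. So they have the same orbits. The set of $gB_A\in A/B_A$ with $X_w\subset gX_{w'}$ is closed and $B_A$-stable. If it is non-empty, it contains the unique $B_A$-fixed point. This proves (i).

Let $D$ be irreducible with $D^{an}\subset Z$. Some point of $D^{an}$ lies over the generic point of $D$. Hence $D$ is contained in a translate of a component of $Z_0$. By (i) there are no strict inclusions between such translates. This proves (ii).

**1.6. Proposition.** *Let $J$ be $\mathbb Q_p$-simple. Then $Z_0\ne X$. If $Z_0$ has a component of codimension one, then $J=\operatorname{Res}_{E/\mathbb Q_p}PGL_n$, and $Y$ is isomorphic to the product of a Drinfeld space $\Omega^{n-1}_{\tau(E)}$ and a flag variety.*

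*Proof.* Write $-w_0\mu=\sum n_\beta\omega_\beta$, so that all $n_\beta\ge0$. By 1.2(a) the element $w_0$ is not unstable. The cells of codimension one belong to the elements $s_\alpha w_0$ with $n_\alpha>0$, and $s_\alpha w_0\mu=w_0\mu+n_\alpha\alpha^\vee$. Suppose such an element is unstable. Then there is an $a\in I$ that contains $\alpha$ and satisfies
$$(-w_0\mu,\xi_a)<n_\alpha(\alpha^\vee,\alpha^\vee)/2.\tag{1}$$
Write $\omega_\alpha=\sum c_\beta\beta^\vee$. The roots in $a$ all have the same length, and the left side of (1) is at least $n_\alpha(\omega_\alpha,\xi_a)$. Hence $\sum_{\beta\in a}c_\beta<1$.

By 1.2(b), $\alpha$ is an end node of a factor $J_\tau$ of type $A_{n-1}$, and for $n\ge3$ the other end is not in $a$. So $H$ is an inner form in which an end node is distinguished. By [Ti] this forces $H=PGL_n$.

Number the nodes so that $\alpha$ is the last one. On each factor we identify cocharacters with vectors in $\mathbb R^n$ of sum zero, and we rescale the form to the standard one. Put $s=n_\alpha$. Then $\mu=s\omega+\mu'$, where $\omega$ is the first fundamental coweight of $J_\tau$ and $\mu'$ is dominant. Let $t=(\mu',\xi_1)$, which is the sum over all factors of the largest coordinate of $\mu'$. Inequality (1) says that $t<s/n$.

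If the positive coordinate of $w\omega$ is in position $j$, then
$$(w\mu,\xi_k)=s(\mathbf 1_{j\le k}-k/n)+(w\mu',\xi_k).$$
Here $(w\mu',\xi_k)\le kt$ and $(w\mu',\xi_{n-1})\ge-t$. Therefore $w$ is unstable if and only if $j<n$.

So $Z_0$ is the inverse image of a rational hyperplane under the projection $\pi:X\to\mathbb P^{n-1}$ defined by $\omega$. Thus $Y=\pi^{-1}(\Omega^{n-1}_{\tau(E)})$. A unipotent subgroup of $J_\tau$ acts simply transitively on the complement of this hyperplane. Over this complement $\pi$ is therefore a trivial bundle, and its fibre is a flag variety.

**1.7. Definition.** An index $\tau\in\Sigma$ is *inert* if $D_\tau=X_\tau$ for every component $D$ of $Z_0$. Equivalently, the instability of $w$ does not depend on its component $w_\tau$. We call $Y(J,\mu)$ *reduced* if the following three conditions hold:

i) $\mu$ is non-zero on every $\mathbb Q_p$-simple factor of $J$.

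ii) Every component of $Z_0$ has codimension at least two.

iii) No $\tau\in\Sigma$ is inert.

We allow $J$ to be trivial, in which case $Y$ is a point.

**1.8. Corollary.** *Every period domain is isomorphic to a product $\Omega\times Y^\flat\times X_0$, where $\Omega$ is a product of Drinfeld spaces, $Y^\flat$ is a reduced period domain and $X_0$ is a flag variety. Each factor may be a point.*

*Proof.* We may assume that $J$ is $\mathbb Q_p$-simple, and by 1.6 that condition (ii) holds. Let $\tau$ be inert. We have $(w_0\mu_\tau,\xi_a)\le0\le(\mu_\tau,\xi_a)$ for all $a$. Comparing the choices $w_\tau=w_0$ and $w_\tau=1$, we see that $w$ is unstable for $\mu$ if and only if it is unstable for $\mu-\mu_\tau$. Hence $Y(J,\mu)=Y(J,\mu-\mu_\tau)\times X_\tau$. We repeat this until no inert index is left. If $\mu$ has become zero, we replace $J$ by the trivial group.

**1.9. Proposition.** *Let $J$ be $\mathbb Q_p$-simple and assume that no index is inert. Let $\Sigma=\Sigma_1\sqcup\Sigma_2$ with both parts non-empty. Then there are a component $D$ of $Z_0$ and indices $\sigma\in\Sigma_1$, $\sigma'\in\Sigma_2$ such that $D_\sigma\ne X_\sigma$ and $D_{\sigma'}\ne X_{\sigma'}$.*

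*Proof.* Write $X=X^1\times X^2$ and $\mu=\mu_1+\mu_2$ accordingly, and label the cells by pairs $(w_1,w_2)$. Suppose the statement is false. Then $Z_0=(Z^1\times X^2)\cup(X^1\times Z^2)$ with $Z^i\ne X^i$ closed and $B$-stable. Both $Z^i$ are non-empty, since no index is inert. This has two consequences:

- The pairs $(1,w_0)$ and $(w_0,1)$ are unstable.
- If neither $(w_1,w_0)$ nor $(w_0,w_2)$ is unstable, then $(w_1,w_2)$ is not unstable.

Put $p_i(a)=(\mu_i,\xi_a)>0$ and
$$I_1=\{a\in I\mid p_1(a)\le p_2(a^*)\},\qquad I_2=\{a\in I\mid p_2(a)\le p_1(a^*)\}.$$
The first consequence says that $I_1\neq I$ and $I_2\ne I$. If $a\notin I_1$, then $a^*\in I_2$. Hence $|I_1|+|I_2|\ge|I|$.

For $b\in I$ let $u_b\in W$ be the longest element of the subgroup generated by the reflections in $\Delta-b$. We claim that $(u_b,w_0)$ is not unstable if $b\in I_1$.

Indeed, for $c\in I$ write $\xi_c=t\xi_b+\eta$ with $\eta\perp\xi_b$. Then $t\ge0$. By Galois invariance, $\eta$ is orthogonal to every $\omega_\beta$ with $\beta\in b$. So it lies in the span of the coroots of $\Delta-b$. It is dominant for $\Delta-b$, and is therefore a non-negative combination of these coroots. The vector $u_b\mu_1+w_0\mu_2$ is antidominant for $\Delta-b$. Hence
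$$(u_b\mu_1+w_0\mu_2,\xi_c)\le t\,\big(p_1(b)-p_2(b^*)\big)\le0 ,$$
as claimed.

In the same way $(w_0,u_a)$ is not unstable if $a\in I_2$. So $(u_b,u_a)$ is not unstable. Testing against $\xi_a$ gives
$$(\mu_1,u_b\xi_a)+p_2(a)\le0\qquad\text{for all } b\in I_1,\ a\in I_2.\tag{2}$$
This is impossible for $a=b$. Therefore $I$ is the disjoint union of $I_1$ and $I_2$, and both are non-empty.

We now work with the non-divisible relative roots. The vector $u_b\xi_a$ is the conjugate of $\xi_a$, under the relative reflections in $I-\{b\}$, that is antidominant for $I-\{b\}$. Each relative simple coroot is $c^\vee=\xi_c-s_c\xi_c$, so $(\mu_i,c^\vee)\ge0$ by 1.2(a).

*Assume that the relative system has type $A_{n-1}$.* After exchanging the indices 1 and 2 if necessary, the first node lies in $I_1$. Choose $b\in I_1$ with $a=b+1\in I_2$. Then $u_b\xi_a=\xi_b-\xi_{n-1}$, and (2) reads
$$p_1(b)+p_2(b+1)\le p_1(n-1).$$
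The functions $p_i$, extended by $p_i(0)=p_i(n)=0$, are concave. Also $p_2(1)>p_1(n-1)$, since the first node is not in $I_2$. Hence
$$p_1(b)+p_2(b+1)\ge\frac b{n-1}\,p_1(n-1)+\frac{n-1-b}{n-1}\,p_2(1)>p_1(n-1).$$
This is a contradiction.

*Assume that the relative system is not of type $A$.* Some edge of the diagram joins $I_1$ to $I_2$. One side of this edge is a simply laced chain $a_1,\dots,a_k$, where $a_1$ is an end node of the diagram and $a_k$ lies on the edge. After exchanging the indices if necessary, $a=a_k$ lies in $I_2$ and the other node $b$ of the edge lies in $I_1$. Then
$$u_b\xi_a=\xi_a-(a_1^\vee+\dots+a_k^\vee).$$
Let $c_j$ and $d_j$ be the coefficients of $a_j^\vee$ in $\xi_{a}$ and in $\xi_{a_1}$. Pairing with the roots of the chain gives $c_j=jc_1$ and $d_j=jd_1-(j-1)$. Moreover $c_1=d_k$, because $a_1$ and $a_k$ have the same length. By 1.2(b) we have $d_1\ge1$, so all $c_j\ge1$. Thus $u_b\xi_a$ is a non-negative combination of relative simple coroots, and $(\mu_1,u_b\xi_a)\ge0$. This contradicts (2).

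## §2. Extension of vector fields and of étale maps

**2.1.** In this section $G$ is a split semisimple group over a finite extension $L\subset C$ of $\mathbb Q_p$, and $X$ is a flag variety of $G_C$. Schubert varieties are taken with respect to a Borel subgroup $B$ defined over $L$.

We call an open subset $Y\subset X^{an}$ *large* if its complement is a union of sets $gX_w^{an}$, with $g\in G(L)$ and $X_w$ of codimension at least two. A reduced period domain is large, and so is its product with a flag variety.

We use the identity principle: two sections, or two maps to a separated space, that agree near one $C$-point of a smooth connected space agree everywhere.

**2.2. Proposition.** *A large subset $Y$ is connected. Every holomorphic function on $Y$ is constant, and $H^0(Y,T_Y)=H^0(X,T_X)$.*

*Proof.* Any two points of $Y(C)$ lie in a common translate of the open cell, and hence on an affine line in this cell. Each subvariety $gX_w$ of the complement meets this line in finitely many $C$-points. The Berkovich affine line remains arcwise connected when any set of $C$-points is removed ([Be.1], §4.2). Since every component of $Y$ contains a $C$-point, $Y$ is connected.

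Choose a hyperspecial vertex of the building of $G(L)$. It gives a Chevalley model $\mathcal G$ over the valuation ring $L^\circ$ and a smooth projective model $\mathcal X$ of $X$. By the Iwasawa decomposition, every $gX_w$ with $g\in G(L)$ equals $kX_w$ for some $k\in\mathcal G(L^\circ)$. The special fibre of the closure of $kX_w$ in $\mathcal X$ has dimension $\dim X_w$. It depends only on $w$ and on the reduction of $k$.

The residue field of $L$ is finite. So the whole complement of $Y$ specializes into one closed subset $\overline Z$ of codimension at least two in the special fibre. The points that specialize outside $\overline Z$ form an analytic domain $U\subset Y$.

Let $V$ be the structure sheaf or the relative tangent sheaf of $\mathcal X$. The scheme $\mathcal X_n=\mathcal X\otimes L^\circ/p^n$ is Cohen–Macaulay. Therefore
$$H^0(\mathcal X_n,V)=H^0(\mathcal X_n-\overline Z,V).$$
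This equality survives the flat base change to $C^\circ/p^n$. Taking the limit over $n$ and inverting $p$, we obtain $H^0(X^{an},V)=H^0(U,V)$.

So a section of $V$ over $Y$ agrees on $U$ with a global section, which is algebraic by GAGA. The two agree on $Y$ by the identity principle.

**2.3. Theorem.** *Let $Y\subset X^{an}$ be large and let $X'$ be any flag variety over $C$. Then every étale morphism $f:Y\to X'^{an}$ is the restriction of an isomorphism of varieties $X\to X'$.*

*Proof.* Choose $y\in Y(C)$. Write $X'=G'/Q'$, where $G'$ is semisimple and simply connected and $Q'$ is the stabiliser of $f(y)$. Since $f$ is étale, vector fields on $X'$ pull back to $Y$. By 2.2 they extend to $X$. This gives a homomorphism $\operatorname{Lie}G'\to\operatorname{Lie}\operatorname{Aut}(X)$, which integrates to an algebraic action of $G'$ on $X$.

The fields coming from $\operatorname{Lie}Q'$ vanish at $y$, and $Q'$ is connected. So $Q'$ fixes $y$, and there is a $G'$-equivariant morphism $h:X'\to X$ with $h(f(y))=y$. Its differential at $f(y)$ is inverse to that of $f$ at $y$. By equivariance $h$ is étale everywhere. Since $X'$ is projective and $X$ is simply connected, $h$ is an isomorphism.

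The map $\theta=h\circ f$ fixes $y$. It preserves the vector fields coming from $G'$, and these span the tangent space at $y$. Hence, for every germ of a function $\phi$ at $y$, the germ $\theta^*\phi-\phi$ vanishes at $y$ together with all its iterated derivatives. So $\theta$ is the identity near $y$. By the identity principle, $f=h^{-1}|_Y$.

## §3. The Lie algebra of the complement

**3.1.** In this section $Y=Y(J,\mu)$ is a reduced period domain. Let $\mathfrak j$ be the Lie algebra of $J$ over $\mathbb Q_p$. By 1.7(i) it embeds in $\mathfrak a$. We show that the subset $\mathfrak j\subset\mathfrak a$ depends only on the pair $(X,Z)$.

**3.2. Definition.** Take $r$ so large that every $D\in\mathcal D$ is cut out by sections of $K_X^{-r}$. This is possible by 1.5. To $D$ we associate the space of sections that vanish on it. This embeds $\mathcal D$ in the set of $C$-points of the variety $\mathrm{Gr}$ of subspaces of $H^0(X,K_X^{-r})$.

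The group $A$ acts on $\mathrm{Gr}$. For $v\in\mathfrak a$ let $v\cdot D$ be the induced tangent vector at $D$. The kernel $\mathfrak a_D$ of $v\mapsto v\cdot D$ is the Lie algebra of the stabiliser of $D$. It equals $\bigoplus_\tau\mathfrak a_{D_\tau}$, where $\mathfrak a_{D_\tau}\subset\mathfrak a_\tau$ belongs to the stabiliser of $D_\tau$.

Let $T_D\mathcal D$ be the set of all limits, taken in an affine chart of $\mathrm{Gr}$, of sequences
$$(D_k-D)/t_k,\qquad D_k\in\mathcal D,\quad t_k\in\mathbb Q_p^*,\quad t_k\to0 .$$
This subset of the tangent space of $\mathrm{Gr}$ at $D$ does not depend on the chart. We put
$$\mathfrak g=\{v\in\mathfrak a\mid v\cdot D\in T_D\mathcal D\ \text{ for all }D\in\mathcal D\}.$$
This definition does not involve $J$.

**3.3. Lemma.** *One has $T_D\mathcal D=\mathfrak j\cdot D$ for all $D\in\mathcal D$. Hence*
$$\mathfrak g=\bigcap_{D\in\mathcal D}(\mathfrak j+\mathfrak a_D).$$
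*This is a $\mathbb Q_p$-Lie subalgebra of $\mathfrak a$ that contains $\mathfrak j$ and is stable under $J(\mathbb Q_p)$.*

*Proof.* We may assume that $D$ is a component of $Z_0$. Its stabiliser in $J(\mathbb Q_p)$ contains $P_0(\mathbb Q_p)$. It therefore equals $Q(\mathbb Q_p)$ for a parabolic subgroup $Q$ of $J$. So the orbit of $D$ is homeomorphic to the compact space $J(\mathbb Q_p)/Q(\mathbb Q_p)$. There are finitely many orbits, so each is open in $\mathcal D$.

Let $\mathfrak u\subset\mathfrak j$ be the nilradical opposite to $Q$. Then $u\mapsto\exp(u)D$ is a homeomorphism from $\mathfrak u$ onto a neighbourhood of $D$ in $\mathcal D$. If $u\cdot D=0$, then $\exp(u)$ stabilises $D$, and so $u=0$. As $\mathfrak u$ has finite dimension over $\mathbb Q_p$, there is a $c>0$ with $\|u\cdot D\|\ge c\|u\|$ on $\mathfrak u$. In a chart we have
$$\exp(u)D-D=u\cdot D+O(\|u\|^2).$$
Suppose that $(\exp(u_k)D-D)/t_k$ converges and $t_k\to 0$. Then $u_k\to0$ and $u_k/t_k$ is bounded. A subsequence of $u_k/t_k$ converges to some $u\in\mathfrak u$, and the limit in question is $u\cdot D$. Conversely, $u_k=p^ku$ and $t_k=p^k$ give the limit $u\cdot D$. Thus $T_D\mathcal D=\mathfrak u\cdot D=\mathfrak j\cdot D$.

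It follows that $\mathfrak g$ is a closed $\mathbb Q_p$-subspace that contains $\mathfrak j$ and is stable under $J(\mathbb Q_p)$. By differentiation, $[\mathfrak j,\mathfrak g]\subset\mathfrak g$.

Let $v,v'\in\mathfrak g$ and $D\in\mathcal D$. Write $v=u+x$ and $v'=u'+x'$ with $u,u'\in\mathfrak j$ and $x,x'\in\mathfrak a_D$. Then $x\in\mathfrak g$, and
$$[v,v']=[u,v']+[x,u']+[x,x'].$$
The first two terms lie in $\mathfrak g\subset\mathfrak j+\mathfrak a_D$, and the last lies in $\mathfrak a_D$. Since $D$ is arbitrary, $[v,v']\in\mathfrak g$.

**3.4. Lemma.** *Let $J$ be $\mathbb Q_p$-simple. Then for some $\tau\in\Sigma$ the projection $\mathfrak g_\tau$ of $\mathfrak g$ to $\mathfrak a_\tau$ is contained in $\mathfrak j_\tau$.*

*Proof.* Suppose not. Then every $X_\tau$ is exceptional, and by 1.4 each $\mathfrak g_\tau$ spans $\mathfrak a_\tau$ over $C$. By 3.3, $\mathfrak a_\tau=\mathfrak j_\tau+\mathfrak a_{D_\tau}$ for every $\tau$ and every component $D$ of $Z_0$. In other words, the orbits of $D_\tau$ under $J_\tau$ and under $\operatorname{Aut}(X_\tau)$ have the same dimension.

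All $\mu_\tau$ are positive multiples of the same fundamental coweight of $H$. For each exceptional type we give a Schubert variety $M\subset X_\tau$ that is a component of the unstable set $Z_0$ for $\mu_\tau$ alone, and whose two orbits have different dimensions. Note that $H$ is isotropic, since $Z_0\ne\emptyset$.

*Type $C_n$.* Let $k$ be the largest distinguished node. Then $k\ge2$ by [Ti]. The vectors $w\mu_\tau$ are positive multiples of the vectors $\pm\varepsilon_j$, and the unstable ones correspond to $\varepsilon_1,\dots,\varepsilon_k$. So the unstable set is $M=\mathbb P(V_k)$, where $V_k$ is isotropic of dimension $k$. Its orbits are the isotropic Grassmannian and the full Grassmannian. Their dimensions differ because $k\ge2$.

*Type $B_n$.* The first node is distinguished. It corresponds to an isotropic line $\ell$. Up to a positive factor, the vectors $w\mu_\tau$ are the sign vectors $(\pm1,\dots,\pm1)$. Their pairings with the fundamental coweights are their partial sums.

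Let $M$ be the variety of subspaces that contain $\ell$. It belongs to $(1,-1,\dots,-1)$ and is unstable. A Schubert variety that strictly contains $M$ belongs to a different sign vector with at most one entry $+1$. Such a vector has no positive partial sum. So $M$ is a component of the unstable set. Its orbits are the quadrics of isotropic lines in $C^{2n+1}$ and in $C^{2n+2}$. They have dimensions $2n-1$ and $2n$.

*Type $G_2$.* The group $H$ is split. Up to a positive factor the vectors $w\mu_\tau$ are the short roots, and the unstable ones are the three positive short roots. The unstable set $M$ is the plane spanned by the corresponding weight vectors of the seven-dimensional representation. The reflection in the long simple root permutes these three roots. So $M$ is stable under a maximal parabolic subgroup, and its $G_2$-orbit has dimension 5. Its $SO_7$-orbit consists of all planes in the quadric and has dimension 6.

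The product of the varieties $M$ over all $\tau\in\Sigma$ lies in $Z_0$, since the same $\xi_a$ destabilises each factor. Let $D=X_w$ be a component of $Z_0$ that contains this product. As $w$ is unstable, $(w\mu_\tau,\xi_a)>0$ for some $\tau$ and some $a$. For this $\tau$, the variety $D_\tau\supset M$ is unstable for $\mu_\tau$. Hence $D_\tau=M$, which is a contradiction.

**3.5. Theorem.** *For a reduced period domain one has $\mathfrak g=\mathfrak j$.*

*Proof.* Every $D\in\mathcal D$ is the inverse image of a maximal subvariety belonging to one $\mathbb Q_p$-simple factor of $J$. By 3.3, $\mathfrak g$ is therefore the sum of the corresponding algebras of these factors. So we may assume that $J=\operatorname{Res}_{E/\mathbb Q_p}H$. Then $\mathfrak j$ is the $E$-Lie algebra $\mathfrak h$ of $H$, and $\mathfrak j_\sigma=\mathfrak h\otimes_{E,\sigma}C$.

Grade $\mathfrak h$ and all $\mathfrak j_\sigma$ by the cocharacter $\sum_{a\in I}\xi_a$, and let $-m$ be the lowest degree. We first observe:

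$(*)$ If $D$ is a component of $Z_0$ with $D_\sigma\ne X_\sigma$, then $\mathfrak q=\mathfrak j_\sigma\cap\mathfrak a_{D_\sigma}$ is contained in the part $\mathfrak j_{\sigma,>-m}$ of degree $>-m$.

Indeed, $\mathfrak q$ is a proper standard parabolic subalgebra whose Levi factor contains the roots of $\Delta_0$ in this factor. A root $\beta$ of degree $m$ has the same coefficient as the highest root at each simple root outside $\Delta_0$. These coefficients are positive. If $-\beta$ were a root of $\mathfrak q$, the Levi factor would contain all simple roots. This proves $(*)$.

Take $\tau$ as in 3.4, and regard $E$ as a subfield of $C$ through $\tau$. We show that $\mathfrak g_\tau=\mathfrak h$. Since $\tau$ is not inert, 3.3 and $(*)$ give
$$\mathfrak g_\tau\subset\mathfrak h+\mathfrak j_{\tau,>-m}.$$
The $E$-span of $\mathfrak g_\tau$ satisfies the same inclusion, and it is stable under $H(E)$. This group is Zariski dense in $H$, and $\mathfrak h$ is absolutely irreducible. By Burnside's theorem, $H(E)$ spans $\operatorname{End}_E(\mathfrak h)$. So the $E$-span of $\mathfrak g_\tau$ equals $\mathfrak h\otimes_EN$ for some $E$-subspace $N\subset C$. Taking components of degree $-m$, we find $\mathfrak h_{-m}\otimes_EN\subset\mathfrak h_{-m}$. Hence $N=E$ and $\mathfrak g_\tau=\mathfrak h$.

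It follows that $\mathfrak g=\mathfrak j\oplus\mathfrak k$, where the ideal $\mathfrak k$ is the kernel of $\mathfrak g\to\mathfrak a_\tau$. Suppose that $\mathfrak k\neq0$. Let $\Sigma_1$ be the set of $\sigma$ for which the projection $\mathfrak k_\sigma$ is zero, and let $\Sigma_2$ be its complement. Both sets are non-empty. Take $D$, $\sigma\in\Sigma_1$ and $\sigma'\in\Sigma_2$ as in 1.9.

Let $v\in\mathfrak k$, and write $v=u+x$ with $u\in\mathfrak h$ and $x\in\mathfrak a_D$. Since $v_\sigma=0$, we have $u_\sigma\in\mathfrak a_{D_\sigma}$. By $(*)$ the component of $u$ of degree $-m$ vanishes. Therefore
$$\mathfrak k_{\sigma'}\subset\mathfrak j_{\sigma',>-m}+\mathfrak a_{D_{\sigma'}}.$$
By 1.4 the $C$-span of $\mathfrak g_{\sigma'}$ is $\mathfrak j_{\sigma'}$ or $\mathfrak a_{\sigma'}$, so it is simple. The $C$-span of $\mathfrak k_{\sigma'}$ is a non-zero ideal in it, and hence contains $\mathfrak j_{\sigma'}$. We obtain
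$$\mathfrak j_{\sigma'}=\mathfrak j_{\sigma',>-m}+(\mathfrak j_{\sigma'}\cap\mathfrak a_{D_{\sigma'}}).$$
This contradicts $(*)$. So $\mathfrak k=0$.

## §4. Isomorphisms and automorphisms

**4.1.** We now combine the results of §2 and §3. We regard $X$ as a conjugacy class of parabolic subgroups of $J_C$. An isomorphism $\varphi:J\to J'$ that takes this class to the class $X'$ then induces an isomorphism $X\to X'$. It is the only $\varphi$-equivariant one.

**4.2. Theorem.** *Let $Y=Y(J,\mu)$ and $Y'=Y(J',\mu')$ be reduced period domains. Then every isomorphism $f:Y\to Y'$ of analytic spaces over $C$ is induced by a unique $\mathbb Q_p$-isomorphism $\varphi:J\to J'$. In particular*
$$J(\mathbb Q_p)\subset\operatorname{Aut}(Y)\subset\operatorname{Aut}_{\mathbb Q_p}(J),$$
*and $J(\mathbb Q_p)$ has finite index in $\operatorname{Aut}(Y)$.*

*Proof.* By 2.3, $f$ extends to an isomorphism $X\to X'$. It takes $Z$ onto $Z'$, and hence $\mathcal D$ onto $\mathcal D'$. We use the same $r$ on both sides in 3.2. Then the induced isomorphism $f_*:\mathfrak a\to\mathfrak a'$ takes $\mathfrak g$ onto $\mathfrak g'$. By 3.5 it restricts to an isomorphism of $\mathbb Q_p$-Lie algebras $\mathfrak j\to\mathfrak j'$.

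An adjoint semisimple group is the identity component of the automorphism group of its Lie algebra. So this restriction is the differential of a unique $\mathbb Q_p$-isomorphism $\varphi:J\to J'$. The two actions of $J_C$ on $X'$ that are defined by $f$ and by $\varphi$ have the same differential. Hence they coincide, and $f$ is induced by $\varphi$. Any isomorphism that induces $f$ has differential $f_*|_{\mathfrak j}$, which gives uniqueness.

Finally, $\operatorname{Aut}_{\mathbb Q_p}(J)/J(\mathbb Q_p)$ embeds in the automorphism group of the Dynkin diagram.

**4.3. Remark.** The finite quotient can be read from the root data. Let $\varphi\in\operatorname{Aut}_{\mathbb Q_p}(J)$ induce the diagram automorphism $\delta$. After multiplication by an element of $J(\mathbb Q_p)$, it preserves $S$ and $P_0$. It then takes the set $Z_0$ for $\mu$ to the set $Z_0$ for $\delta\mu$. By 1.5 the set $Z$ determines $Z_0$. So $\varphi$ belongs to $\operatorname{Aut}(Y)$ if and only if $\delta\mu$ and $\mu$ define the same parabolic subgroup $P$ and the same unstable elements of $W$.

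**4.4. Theorem.** *Every étale morphism $f:Y\to Y$ of a reduced period domain is an automorphism.*

*Proof.* By 2.3, $f$ is the restriction of an automorphism of $X$, which we also call $f$. Choose $k>0$ such that $h=f^{-k}$ lies in $A(C)$. Then $h(Z)\subset Z$. By both parts of 1.5, $h$ maps each $J(\mathbb Q_p)$-orbit in $\mathcal D$ into itself.

Hence $h$ maps $T_D\mathcal D$ injectively into $T_{hD}\mathcal D$. By 3.3 these spaces have the same finite dimension over $\mathbb Q_p$, so the map is bijective. Thus $h_*(\mathfrak j+\mathfrak a_D)=\mathfrak j+\mathfrak a_{hD}$. Intersecting over all $D$ and using 3.5, we find $h_*\mathfrak j\supset\mathfrak j$. Therefore $h_*\mathfrak j=\mathfrak j$.

As in 4.2, $h$ is induced by an automorphism of $J$. So some power of $h$ lies in $J(\mathbb Q_p)$. Hence a positive power of $f$ maps $Y$ onto $Y$, and so does $f$.

**4.5. Theorem.** *Let $Y$ be any period domain, and write $Y\cong\Omega\times Y^\flat\times X_0$ as in 1.8. Then the analytic space $Y$ determines each of the three factors up to isomorphism, and*
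$$\operatorname{Aut}(Y)\cong\big(\operatorname{Map}(\Omega,\operatorname{Aut}X_0)\rtimes\operatorname{Aut}(\Omega)\big)\times\operatorname{Aut}(Y^\flat).$$

*Proof.* Put $N=Y^\flat\times X_0$, and let $N'=Y'^\flat\times X_0'$ be a second such space. We first show that every isomorphism $N\to N'$ is a product of isomorphisms of the two factors.

By 2.3 it extends to the ambient flag varieties. Write $\mathfrak a^\flat\oplus\mathfrak a_0$ for the Lie algebra of vector fields on $X^\flat\times X_0$. Consider the fields that preserve every maximal subvariety of the complement of $N$. They form the space $\big(\bigcap_D\mathfrak a^\flat_D\big)\oplus\mathfrak a_0$. By 3.3 and 3.5, the first summand is a $C$-subspace of finite dimension over $\mathbb Q_p$. So it is zero.

The isomorphism therefore takes $\mathfrak a_0$ to $\mathfrak a_0'$, and the complementary ideal $\mathfrak a^\flat$ to $\mathfrak a'^\flat$. The orbits of the corresponding subgroups are the fibres of the two projections. Hence the isomorphism is a product.

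Now let $f:\Omega\times N\to\Omega'\times N'$ be an isomorphism. The space $\Omega'$ lies in an affine space, and holomorphic functions on $N$ are constant by 2.2. So on $C$-points
$$f(z,y,x)=\big(\bar f(z),\,f_z^\flat(y),\,f_z^0(x)\big).$$
The same applies to $f^{-1}$, so $\bar f$, $f^\flat_z$ and $f_z^0$ are isomorphisms. This proves the first statement.

For the second statement, let $f$ be an automorphism. After composing with $\bar f^{-1}\times\mathrm{id}_N$, we may assume that $\bar f$ is the identity. Fix $y\in Y^\flat(C)$. The analytic map $z\mapsto f^\flat_z(y)$ sends $\Omega(C)$ into the orbit of $y$ under $\operatorname{Aut}(Y^\flat)$. By 4.2 this orbit is a countable union of compact sets.

The image of a non-constant analytic function on a polydisc contains a disc of $C$. By Baire's theorem such a disc is not a countable union of compact sets, because $C$ is not locally compact. So the map is constant near each $C$-point. It is then constant, as $\Omega$ is connected. Thus $f^\flat_z$ does not depend on $z$.

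Finally, choose points $x_1,\dots,x_l\in X_0(C)$ whose common stabiliser in $\operatorname{Aut}(X_0)$ is trivial. The orbit map $\operatorname{Aut}(X_0)\to X_0^l$ is an immersion. The map $z\mapsto(f^0_z(x_i))_i$ is analytic and sends $\Omega(C)$ into its image. Hence $z\mapsto f_z^0$ is an analytic map $\Omega\to\operatorname{Aut}(X_0)^{an}$. Conversely, every such map defines an automorphism of $Y$. Morphisms between our spaces are determined by their values on $C$-points, so the formula follows.

**4.6. Remark.** The group $\operatorname{Aut}(\Omega)$ is known by [Be.2] and [Al]. For $\Omega=\prod\Omega^{n_i-1}_{E_i}$ it is generated by $\prod PGL_{n_i}(E_i)$ and the permutations of equal factors. The group $\operatorname{Aut}(X_0)$ is known by [De]. Together with 4.2 and 4.3, theorem 4.5 therefore gives the automorphism group of every period domain.

**4.7. Example.** Let $J=PGL_n$ and let $X$ be the Grassmannian of $d$-dimensional subspaces, with $2\le d\le n-2$. Then $Y$ consists of the subspaces $x$ with $\dim(x\cap V)\le\frac dn\dim V$ for every subspace $V$ defined over $\mathbb Q_p$. It is reduced by the proof of 1.6. Its automorphism group is $PGL_n(\mathbb Q_p)$ if $n\ne2d$, and $PGL_n(\mathbb Q_p)\rtimes\mathbb Z/2$ if $n=2d$.

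**4.8. Example.** Let $Y$ be the period domain of a polarized supersingular isocrystal of rank $2g$, with $g\ge2$. It lies in the Lagrangian Grassmannian. The group $J$ is an isotropic quaternionic form of $PGSp_{2g}$, so $Y$ is reduced by 1.6. The Dynkin diagram has no non-trivial automorphisms. Hence $\operatorname{Aut}(Y)=J(\mathbb Q_p)$.

The period domain of the split group $PGSp_{2g}$ lies in the same Grassmannian. By 4.2 it is not isomorphic to $Y$, although the two groups become isomorphic over $C$.
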